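\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{rmks*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The symmetry breaking threshold for biharmonic NLS]{The size of the symmetry breaking threshold \\ for ground states of biharmonic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

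\begin{abstract}
Lenzmann and Weth proved that the ground states of
$$
\Delta^2u+2\Delta u+(1+\eps)u=|u|^{p-2}u\quad\text{in $\R^N$}
$$
are nonradial if $2<p<\frac{2N+2}{N-1}$ and $\eps$ lies below an unspecified threshold. We prove symmetry breaking for $\eps\le c\,(p-2)^{-1}N^{-3}$ in all dimensions $N\ge2$, where $c$ degenerates only at the Stein--Tomas exponent. In particular, symmetry is broken for every $\eps>0$ once $p$ is close to $2$. A converse theorem on radial symmetry, valid for $N\ge7$, shows that the orders in $p-2$ and in $N$ are both optimal. We also compute the radial and the unrestricted best constants as $N\to\infty$, and find the exact value of $N^2\eps$ at which they separate.
\end{abstract}
\maketitle

\section{Introduction}

When the two dispersive terms in a fourth-order nonlinear Schr\"odinger equation compete, its ground states may lose the rotational symmetry of the equation. This was discovered by Lenzmann and Weth \cite{LW} in a perturbative regime. Here we determine the \textbf{size of the parameter region} in which it happens.

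For $a>0$ and $b>a^2$, a rescaling turns the equation $\Delta^2u+2a\Delta u+bu=|u|^{p-2}u$ into
\begin{equation}\label{eq:nls}
(\Delta+1)^2u+\eps u=|u|^{p-2}u\qquad\text{in $\R^N$},
\end{equation}
with $\eps=b/a^2-1>0$. We put $g_\eps(k)=(k^2-1)^2+\eps$ and
$$
\qq_\eps(u)=\int_{\R^N}g_\eps(|\xi|)|\hat u(\xi)|^2\,d\xi,\qquad
R_\eps(p)=\inf_{u\in H^2(\R^N)\setminus\{0\}}\frac{\qq_\eps(u)}{\|u\|_p^2},
$$
and we write $R^{rad}_\eps(p)$ for the infimum over radial functions. Throughout the paper,
$$
N\ge2\qquad\text{and}\qquad 2<p<2_*:=\frac{2N+2}{N-1}.
$$
A \textbf{ground state} is a solution of \eqref{eq:nls} that attains $R_\eps(p)$. Ground states exist and are real up to a constant phase \cite[Theorem 1.1]{LW}. We call a ground state radial if it is radial about some point.

By \cite[Theorem 1.2]{LW}, there is $\eps_0(N,p)>0$ such that all ground states are nonradial for $\eps\le\eps_0$. Mandel and Oliveira e Silva \cite{MO} extended this to block-radial symmetries and more general symbols, and found the exact rate of $R^{rad}_\eps(p)$ as $\eps\to0$. Klein and Roudenko \cite{KR} derived the rates of the mass and computed nonradial branches in the plane. These theorems concern the limit $\eps\to0$ at fixed $N$ and $p$, and they do not estimate $\eps_0$. The symmetry theorems in \cite{BCDN,LS} require $a\le0$.

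The natural parameters for our results are $\gamma\in(0,1)$ and $\eta>0$, defined by
\begin{equation}\label{eq:param}
d=N-1,\qquad p=2+\frac{4\gamma}{d},\qquad \eps=\frac{16\,\eta}{d^2}.
\end{equation}
The Stein--Tomas exponent $2_*$ corresponds to $\gamma=1$.

\begin{theorem}[Symmetry Breaking]\label{thm:break}
There is an absolute constant $C$ with the following property. If $N\ge2$, $2<p<2_*$ and
$$
0<\eps\le\frac{e^{-C/(1-\gamma)}}{(p-2)N^3},
$$
then $R_\eps(p)<R_\eps^{rad}(p)$, and hence every ground state of \eqref{eq:nls} is nonradial.
\end{theorem}

\begin{theorem}[Radial Symmetry]\label{thm:rad}
Let $N\ge7$ and $2<p<2_*$. Every ground state of \eqref{eq:nls} is radial in each of the cases
$$
\text{\rm(i)}\quad \eps\ge\frac{C}{(p-2)N^2},\qquad\qquad
\text{\rm(ii)}\quad \gamma\ge\gamma_0>0\ \text{ and }\ \eps\ge\frac{C(\gamma_0)}{(p-2)N^3}.
$$
Here $C$ is absolute and $C(\gamma_0)$ depends only on $\gamma_0$.
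\end{theorem}

\begin{rmks*}{\em
1) By Theorem \ref{thm:break}, symmetry breaking does not require $b$ to be close to $a^2$. It occurs for \emph{all} $a>0$ and $b>a^2$ when $p$ is close to $2$.

2) Let $\eps_*(N,p)$ be the supremum of the admissible $\eps_0$ in the theorem of Lenzmann and Weth. Together, the two theorems give
$$
\eps_*(N,p)\asymp\frac1{(p-2)N^3}
$$
both as $p\to2$ with $N\ge7$ fixed, and as $N\to\infty$ with $\gamma$ fixed.}
\end{rmks*}

In high dimensions we can locate the transition of the best constant exactly. It is governed by the one-dimensional linear eigenvalue problem
\begin{equation}\label{eq:Lambda}
\Lambda(\eta)=\inf_{A\in H^1(\R)\setminus\{0\}}\frac{\int_\R(|A'|^2+\eta|A|^2)\,dt}{\int_\R V|A|^2\,dt},\qquad V(t)=(1+t^2)^{-\gamma}.
\end{equation}
By Lemma \ref{lem:app}, the function $\eta^{\gamma/2-1}\Lambda(\eta)$ has a unique minimum point $\eta_*=\eta_*(\gamma)\in(0,\infty)$. We set
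$$
\Lambda_*(\eta)=\begin{cases}(\eta/\eta_*)^{1-\gamma/2}\Lambda(\eta_*)&\text{if $\eta<\eta_*$},\\ \Lambda(\eta)&\text{if $\eta\ge\eta_*$},\end{cases}
\qquad\qquad \KK_N=\frac{16}{N^2}\Bigl(\frac{\pi eN}{2}\Bigr)^\gamma .
$$

\begin{theorem}[Transition in High Dimensions]\label{thm:limit}
Fix $\gamma\in(0,1)$ and $\eta>0$, and let $p,\eps$ be given by \eqref{eq:param}. Then
\begin{equation}\label{eq:limits}
\lim_{N\to\infty}\frac{R^{rad}_\eps(p)}{\KK_N}=\Lambda(\eta),\qquad
\lim_{N\to\infty}\frac{R_\eps(p)}{\KK_N}=\Lambda_*(\eta).
\end{equation}
Thus $R^{rad}_\eps(p)/R_\eps(p)\to1$ if and only if $\eta\ge\eta_*$. Moreover, if $\eta_0<\eta_*$ and $N\ge N_0(\gamma,\eta_0)$, then every ground state is nonradial for all $0<\eps\le16\eta_0/(N-1)^2$.
\end{theorem}

\begin{rmks*}{\em
1) We conjecture that the ground states are radial for each $\eta>\eta_*$ when $N$ is large, so that $N^2\eps_*\to16\eta_*$. We do not prove this. Theorem \ref{thm:limit} gives the corresponding statement for the leading order of the energy, while Theorem \ref{thm:rad} gives exact symmetry only for $\eta$ above a possibly larger constant.

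2) We prove no radial symmetry for $N\le6$, and we do not claim that the factor $e^{-C/(1-\gamma)}$ is optimal.}
\end{rmks*}

As in \cite{LW}, symmetry breaking is obtained by comparing $R_\eps(p)$ with $R^{rad}_\eps(p)$. We replace the Knapp functions used there by diffracting beams, and we let $\eps$ vary with the exponent in the interpolation argument of \cite[Section 4]{LW}. The lower bound for $R_\eps(p)$ in \eqref{eq:limits} comes from showing that Gaussians are asymptotically optimal in a Strichartz-type inequality. For this we average the second variation over two directions $h$ and $ih$, a device that Adesso \cite{Ad} also uses for another Gaussian optimality problem. For Theorem \ref{thm:rad} we build test functions from the rotational derivatives of a ground state. In case (i) this adapts the averaging over conformal vector fields due to Lawson--Simons \cite{LaSi} and Xin \cite{Xin}.

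We recall three classical facts on the entropy $S(\varrho)=-\int\varrho\log\varrho$ of a probability density on $\R^n$:
\begin{equation}\label{eq:entropy}
\frac{2\pi en}{\int|\nabla\varrho|^2/\varrho}\le e^{2S(\varrho)/n}\le\frac{2\pi e}{n}\int|x|^2\varrho,\qquad\quad \int\varrho^{1+\kappa}\ge e^{-\kappa S(\varrho)}\quad(\kappa>0).
\end{equation}
They are Stam's inequality \cite{St,Ca}, the maximum entropy property of Gaussians, and Jensen's inequality. From now on
$$
\kappa:=\frac p2-1=\frac{2\gamma}{d}.
$$
Implicit constants never depend on $N$. Norms of vectors and tensors are Euclidean.

Section \ref{sec:break} reduces Theorem \ref{thm:break} to two estimates. These estimates and the limits \eqref{eq:limits} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:rad} contains the proof of Theorem \ref{thm:rad}, and the appendix treats the problem \eqref{eq:Lambda}.

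\section{Symmetry Breaking: Proof of Theorems \ref{thm:break} and \ref{thm:limit}}\label{sec:break}

To retain information as $p\to2$, we work with
$$
\cV(\gamma,\eta)=\frac1d\Bigl(\frac{R_\eps(p)}{\eps}\Bigr)^{\frac p{2\gamma}},\qquad
\cV^{rad}(\gamma,\eta)=\frac1d\Bigl(\frac{R^{rad}_\eps(p)}{\eps}\Bigr)^{\frac p{2\gamma}}.
$$

\begin{proposition}\label{prop:unif}
The following bounds hold for all $N\ge2$ with absolute constants $c,C>0$.
\begin{enumerate}
\item[(i)] If $\gamma\eta\le\frac1{25}$, then $\cV(\gamma,\eta)\le C(\gamma\eta)^{-\frac12-\frac1d}$.
\item[(ii)] If $\frac34\le\gamma<1$ and $\eta\le1$, then $\cV^{rad}(\gamma,\eta)\ge c\,\eta^{-\frac1{2\gamma}-\frac1d}$.
\end{enumerate}
\end{proposition}

Part (i) is proved in Section \ref{sec:upper} and part (ii) in Section \ref{sec:lower}.

\begin{proof}[Proof of Theorem \ref{thm:break}]
Suppose first that $\gamma<\frac34$. Let $p_1=2+3/d$ and $\alpha=(1-\frac2p)/(1-\frac2{p_1})$, so that $\alpha<1$ and $\alpha\le4\gamma$. Let $u$ be radial with $\|u\|_2=1$, and put $E=\|(\Delta+1)u\|_2^2$. By the inequalities of H\"older and Bernoulli,
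$$
\|u\|_p^2\le\|u\|_{p_1}^{2\alpha}\le\Bigl(\frac{E+\alpha\eps}{R^{rad}_{\alpha\eps}(p_1)}\Bigr)^\alpha
\le\Bigl(\frac{\alpha\eps}{R^{rad}_{\alpha\eps}(p_1)}\Bigr)^\alpha\,\frac{E+\eps}{\eps}.
$$
Since $\frac p{2\gamma}=\frac2d(1-\frac2p)^{-1}$, this says that $\cV^{rad}(\gamma,\eta)\ge\cV^{rad}(\frac34,\alpha\eta)$.

Now let $\gamma\in(0,1)$ be arbitrary, $\gamma_1=\max\{\gamma,\frac34\}$ and $\gamma\eta\le\frac1{25}$. Proposition \ref{prop:unif} gives
$$
\frac{\cV^{rad}(\gamma,\eta)}{\cV(\gamma,\eta)}\ge c\,(\gamma\eta)^{\frac12-\frac1{2\gamma_1}}\ge c\,(\gamma\eta)^{-\frac{1-\gamma}6}.
$$
The right side exceeds $1$ if $\gamma\eta\le e^{-C/(1-\gamma)}$ with $C$ large. As $\gamma\eta=(p-2)d^3\eps/64$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The upper and lower bounds in \eqref{eq:limits} are proved in the next two sections. All functions in \eqref{eq:limits} increase with $\eta$ and the limits are continuous, so the convergence is locally uniform in $\eta>0$. By Lemma \ref{lem:app}, $\Lambda_*<\Lambda$ on $(0,\eta_*)$. Hence, for each $\eta_1>0$ and large $N$, we have $R_\eps(p)<R^{rad}_\eps(p)$ for all $\eta\in[\eta_1,\eta_0]$. Theorem \ref{thm:break} covers $\eta\le\eta_1$ if $\eta_1=\eta_1(\gamma)$ is small.
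\end{proof}

\section{Upper estimates for the best constants}\label{sec:upper}

We start with the nonradial trial functions.

\begin{lemma}\label{lem:beam}
Let $s\in(0,1)$ satisfy $n:=\frac{d(1-s)}{2s}\ge2$, and put $\ell=\frac{d\sqrt{1-s}}{2s}$. For each real Schwartz function $A$ on $\R$ there is $u\in H^2(\R^N)$ with
\begin{align*}
\qq_\eps(u)&\le\frac{16\ell}{d^2}\Bigl(\eta\|A\|_2^2+s^2\bigl(1+\tfrac1n\bigr)\|A'\|_2^2+\frac{s^2}{4n^2}\|A''\|_2^2\Bigr),\\
\|u\|_p^p&\ge\ell\Bigl(\frac n{n-1}\cdot\frac{\pi ed}{2s}\Bigr)^{-\gamma}\int_\R V|A|^p\,dt.
\end{align*}
\end{lemma}

\begin{proof}
Write $x=(y,z)\in\R^d\times\R$. Let $\|\phi\|_{L^2(\R^d)}=1$, with $\hat\phi(\zeta)$ a positive multiple of $(1-|\zeta|^2)_+^{n/2}$. Define
$$
\phi_z=e^{iz\sqrt{1+\Delta_y}}\phi,\qquad u(y,z)=A(z/\ell)\,\phi_z(y).
$$
Under the measure $|\hat\phi|^2d\zeta$, the variable $X=|\zeta|^2$ has the Beta distribution with parameters $\frac d2$ and $n+1$. As $s=d/(d+2n)$, we get
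$$
\mathbb E(1-X)\le\bigl(1+\tfrac1n\bigr)(1-s),\qquad \mathbb E\frac X{1-X}=\frac s{1-s},\qquad
\|\nabla\hat\phi\|_2^2=\mathbb E\frac{n^2X}{(1-X)^2}=\frac n{n-1}\cdot\frac{d^2}{4s}.
$$
We have $(\Delta+1)u=(\ell^{-2}A''+2i\ell^{-1}A'\sqrt{1+\Delta_y})\phi_z$. Since $A$ is real,
$$
\|(\Delta+1)u\|_2^2=\ell^{-3}\|A''\|_2^2+4\ell^{-1}\,\mathbb E(1-X)\,\|A'\|_2^2,
$$
which gives the first bound. Next,
$$
\|y\phi_{\ell t}\|_2^2=\|\nabla\hat\phi\|_2^2+\ell^2t^2\,\mathbb E\frac X{1-X}\le\frac n{n-1}\cdot\frac{d^2}{4s}(1+t^2).
$$
By \eqref{eq:entropy} and $\kappa d/2=\gamma$, we have $\|\phi_z\|_p^p\ge(2\pi e\|y\phi_z\|_2^2/d)^{-\gamma}$. Integration in $z$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unif}(i)]
Take $s=\sqrt{\gamma\eta}\le\frac15$, so that $n\ge2$, and a fixed Gaussian $A$ with $\|A\|_2=1$. Jensen's inequality and $\kappa\le2\gamma$ give $\int VA^p\ge C^{-\gamma}$. Thus $\qq_\eps(u)\le\ell\eps(1+C\gamma)$ and $\|u\|_p^p\ge\ell(Cd/s)^{-\gamma}$. Since $\ell\le d/s$, we obtain $\cV\le C\ell^{2/d}/s\le Cs^{-1-2/d}$.
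\end{proof}

If instead we fix $\gamma,\eta,s,A$, let $N\to\infty$, and then optimize, Lemmas \ref{lem:beam} and \ref{lem:app} yield
$$
\limsup_{N\to\infty}\frac{R_\eps(p)}{\KK_N}\le\inf_{0<s<1}s^{2-\gamma}\Lambda(\eta/s^2)=\Lambda_*(\eta).
$$

We turn to radial functions $u$. Put $U(r)=|S^{N-1}|^{1/2}r^{d/2}u(r)$, $\nu=\frac N2-1$ and $j(r)=\sqrt rJ_\nu(r)$. With the Hankel transform $\tilde U$ of $U$,
\begin{equation}\label{eq:hankel}
U(r)=\int_0^\infty j(rk)\tilde U(k)\,dk,\quad \qq_\eps(u)=\int_0^\infty g_\eps|\tilde U|^2dk,\quad
\|u\|_p^p=|S^{N-1}|^{-\kappa}\int_0^\infty\frac{|U|^p}{r^{2\gamma}}\,dr.
\end{equation}
By Stirling's formula, $|S^{N-1}|^{\kappa}=(1+o(1))(2\pi e/N)^\gamma$, uniformly in $\gamma$.

\begin{lemma}\label{lem:mellin}
For fixed $\gamma,\eta$ and $N\to\infty$,
$$
\sup_{u\ \mathrm{radial}}\ \frac1{\qq_\eps(u)}\int_0^\infty\frac{|U|^2}{r^{2\gamma}}\,dr=(1+o(1))\Bigl(\frac N2\Bigr)^{-2\gamma}\frac{N^2}{16\Lambda(\eta)}.
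$$
\end{lemma}

\begin{proof}
Let $Z(y)=e^{(\gamma+1/2)y}\tilde U(e^y)$. We diagonalize by the Mellin transform, as in \cite{Ya}. The Mellin transform of $J_\nu$ \cite[\S13.24]{Wa} and Plancherel's theorem give
$$
\int_0^\infty\frac{|U|^2}{r^{2\gamma}}\,dr=\int_\R m(\tau)|\hat Z(\tau)|^2d\tau,\qquad
m(\tau)=4^{-\gamma}\left|\frac{\Gamma(\frac12(\frac N2-\gamma+i\tau))}{\Gamma(\frac12(\frac N2+\gamma+i\tau))}\right|^2 .
$$
By Stirling's formula, $m(\tau)=(1+o(1))(N^2/4+\tau^2)^{-\gamma}$ uniformly in $\tau$. Also $\qq_\eps(u)=\int g_\eps(e^y)e^{-2\gamma y}|Z|^2dy$.

For $|y|>N^{-1/2}$ the weight in the last integral is at least $c/N$. This part of $Z$ therefore has $\int m|\hat Z|^2\lesssim N^{1-2\gamma}\qq_\eps(u)$, which is negligible. For $|y|\le N^{-1/2}$ the weight equals $(1+o(1))(4y^2+\eps)$. The substitution $\hat Z(\tau)=A(2\tau/N)$ and \eqref{eq:Lambda} now give the upper bound. The lower bound follows by taking a fixed near-minimizer $A$ whose Fourier transform has compact support.
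\end{proof}

Choose $u$ asymptotically optimal in Lemma \ref{lem:mellin}, with $\qq_\eps(u)=\eps$. Then $\|U\|_2\le1$, $\|\nabla u\|_2\lesssim1$ and $\int|U|^2r^{-2\gamma}\asymp N^{-2\gamma}$. Three regions are negligible in this integral:
\begin{itemize}
\item the region $r<1$ contributes $O(N^{-2})$, by Hardy's inequality;
\item the region $r>N^2$ contributes at most $N^{-4\gamma}$;
\item the part of $[1,N^2]$ where $|U|\le N^{-2}$ contributes at most $N^{-2}$.
\end{itemize}
Elsewhere $|U|^{p-2}\ge N^{-4\kappa}=1-o(1)$. By \eqref{eq:hankel}, it follows that $R^{rad}_\eps(p)\le(1+o(1))\KK_N\Lambda(\eta)$.

\section{Lower estimates for the best constants}\label{sec:lower}

The radial bounds are short. We have $j^2\le CN$ on $(0,\infty)$. This follows from $|J_\nu|\le1$, from $J_\nu(r)^2\le\frac2\pi(r^2-\nu^2)^{-1/2}$ for $r>\nu\ge\frac12$, and from $rJ_0(r)^2\le\frac2\pi$; see \cite[\S13.74]{Wa}. Moreover $\int_0^\infty dk/g_\eps\le\pi/\sqrt\eps$. If $\gamma,\eta$ are fixed and $\qq_\eps(u)=\eps$, then \eqref{eq:hankel} gives $|U|^2\lesssim N\sqrt\eps\lesssim1$. Hence $|U|^{p-2}\le1+o(1)$, and Lemma \ref{lem:mellin} yields $R^{rad}_\eps(p)\ge(1+o(1))\KK_N\Lambda(\eta)$.

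\begin{proof}[Proof of Proposition \ref{prop:unif}(ii)]
For $N\ge3$, the Weber--Schafheitlin formula \cite[\S13.41]{Wa} gives
$$
\int_0^\infty\frac{|j|^p}{r^{2\gamma}}\,dr\le(CN)^\kappa\int_0^\infty J_\nu^2\,r^{1-2\gamma}dr
=(CN)^\kappa\frac{\Gamma(2\gamma-1)\Gamma(\nu+1-\gamma)}{2^{2\gamma-1}\Gamma(\gamma)^2\Gamma(\nu+\gamma)}\le CN^{1-2\gamma}.
$$
For $N=2$ the left side is $\int|J_0|^pr\,dr$ with $p\ge5$, so the final bound holds as well. Since $\eps\le16$, we have $\int_0^\infty k^{2(2\gamma-1)/p}g_\eps^{-1}dk\le C\eps^{-1/2}$. The inequalities of Minkowski and Cauchy--Schwarz, applied to \eqref{eq:hankel}, give
$$
\|u\|_p^p\le CN^{1-\gamma}\eps^{-p/4}\qq_\eps(u)^{p/2}.
$$
Therefore $(R_\eps^{rad}(p)/\eps)^{p/2}\ge cN^\gamma\eta^{-p/4}$. Raising this to the power $1/\gamma$ proves the claim.
\end{proof}

It remains to bound $R_\eps(p)$ from below. We fix $\gamma\in(0,1)$ and write
$$
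D=-i\nabla,\qquad P=\tfrac2N|D|^2,\qquad \mathsf U_t=e^{it\Delta/2},\qquad \GG_\delta(x)=(2\pi\delta)^{-N/2}e^{-|x|^2/2\delta}.
$$
Let $t_1,\dots,t_n\in\R$, and let $e_1,\dots,e_n$ be vectors in a finite-dimensional complex Hilbert space $\mathcal H$, all independent of $N$. For $\Phi\in L^2(\R^N;\mathcal H)$ we put
$$
\psi_j=\mathsf U_{t_j}\la e_j,\Phi\ra,\qquad \rho_j=\GG_\delta*|\psi_j|^2,\qquad J_j=\int\rho_j^{1+\kappa},\qquad \cJ(\Phi)=\sum_jJ_j.
$$
The next result says that a bound for $\cJ$ need only be tested on Gaussians.

\begin{proposition}\label{prop:gauss}
Let $\sA,\sB>0$ be such that
\begin{equation}\label{eq:hyp}
(\pi e)^{-\gamma}\sum_j|\la e_j,\zeta\ra|^2\bigl(s^{-1}+s(t_j-t_0)^2\bigr)^{-\gamma}\le(\sA+\sB s)|\zeta|^2
\end{equation}
for all $\zeta\in\mathcal H$, $s>0$ and $t_0\in\R$. Then there is $C_0$ such that, for all small $\delta>0$,
$$
\limsup_{N\to\infty}\ \sup_{\|\Phi\|_2=1}\Bigl(\frac{\cJ(\Phi)}{1+\kappa}-\sB\la\Phi,P\Phi\ra\Bigr)\le\frac{\sA}{1-C_0\delta^{1-\gamma}}.
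$$
\end{proposition}

\begin{proof}
Since $\rho_j\le(2\pi\delta)^{-N/2}|e_j|^2$, we have
\begin{equation}\label{eq:Jbound}
\cJ(\Phi)\le C_1\delta^{-\gamma}
\end{equation}
for large $N$, with $C_1$ independent of $\delta$. All other constants in this proof may depend on $\delta$. We may restrict to those $N$ for which the supremum exceeds $\sA$.

\emph{Step 1: A maximizer and its second variation.} Subtract $\sigma\|x\Phi\|_2^2$ from the functional, where $0<\sigma\le N^{-2}$ is so small that the supremum drops by at most $1/N$. By compactness there is now a maximizer $\Phi$. We discard the indices with $\psi_j=0$. Put $W_j=\GG_\delta*\rho_j^\kappa$. For $h\in L^2(\R^N;\mathcal H)$ write $h_j=\mathsf U_{t_j}\la e_j,h\ra$, and define $T$ by $\la h,Th\ra=\sum_j\int W_j|h_j|^2$. The Euler--Lagrange equation is
$$
H\Phi=0,\qquad H=\lambda+\sB P+\sigma|x|^2-T,\qquad \lambda=\cJ(\Phi)-\sB\la\Phi,P\Phi\ra-\sigma\|x\Phi\|_2^2\ge\sA/2 .
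$$
In particular $\|D\Phi\|_2^2\lesssim N$. All derivatives of $W_j$ are bounded, so $T$ preserves the domains of the powers of the harmonic oscillator. Hence $\Phi$ is a Schwartz function. As $\cJ$ is invariant under translations and modulations, maximality gives $\la\Phi,x\Phi\ra=\la\Phi,D\Phi\ra=0$.

For a Schwartz function $h$ let $r_j[h]=\GG_\delta*(\bar\psi_jh_j)/\rho_j$. If $h\perp\Phi$, we expand the functional to second order along $(\Phi+th)/\|\Phi+th\|_2$. The Taylor remainder of the convex function $\rho^{1+\kappa}$ is nonnegative, so Fatou's lemma applies and gives
$$
2\kappa\sum_j\int\rho_j^{1+\kappa}(\re r_j[h])^2\le\la h,Hh\ra .
$$
We add the same inequality for $ih$. Since $r_j[\Phi]=1$ and $H\Phi=0$, we obtain for every $h$
\begin{equation}\label{eq:stab}
\kappa\sum_j\int\rho_j^{1+\kappa}\bigl|r_j[h]-\la\Phi,h\ra\bigr|^2\le\la h,Hh\ra.
\end{equation}

\emph{Step 2: Bounds on the potentials.} The function $\log\rho_j+|z|^2/2\delta$ is convex. Comparing its values at $z$ and $z+\delta\nabla\log\rho_j(z)$ gives Hamilton's estimate \cite{Ha},
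$$
|\nabla\log\rho_j|^2\le\tfrac2\delta\log\bigl(\|\rho_j\|_\infty/\rho_j\bigr).
$$
Thus the bounded function $f=\rho_j^\kappa$ satisfies $|\nabla f|^2\le\frac{2\kappa}\delta f^2\log(\|f\|_\infty/f)\lesssim1/N$. Let $Z$ be a standard Gaussian vector and evaluate $\nabla f$ at $x+\sqrt\delta Z$. Then, for unit vectors $e$,
$$
\partial_e\nabla W_j=\delta^{-\frac12}\mathbb E[(e\cdot Z)\nabla f],\quad \Delta W_j=\delta^{-\frac12}\mathbb E[Z\cdot\nabla f],\quad \nabla\Delta W_j=\delta^{-1}\mathbb E[(|Z|^2-N)\nabla f].
$$
Consequently,
\begin{equation}\label{eq:W}
|\nabla W_j|+\|\nabla^2W_j\|_{\rm op}\lesssim N^{-1/2},\qquad |W_j|+|\Delta W_j|+|\nabla\Delta W_j|\lesssim1.
\end{equation}
We also use the identities
\begin{equation}\label{eq:conv}
\GG_\delta*(x|\psi_j|^2)=z\rho_j+\delta\nabla\rho_j,\qquad
\GG_\delta*(|x|^2|\psi_j|^2)=\bigl(|z|^2+2\delta z\cdot\nabla+\delta N+\delta^2\Delta\bigr)\rho_j.
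\end{equation}
Set $I_j=\int\rho_j^{\kappa-1}|\nabla\rho_j|^2$ and $M_j=\int|z|^2\rho_j^{1+\kappa}$. Integration by parts gives
\begin{equation}\label{eq:M}
\int W_j|x|^2|\psi_j|^2=M_j-\delta N\tfrac{1-\kappa}{1+\kappa}J_j-\delta^2\kappa I_j\le M_j.
\end{equation}

\emph{Step 3: The second moment.} Here and below, expressions involving vector operators are summed over the components. By \eqref{eq:W},
$$
\la x\Phi,Hx\Phi\ra=\la x\Phi,[H,x]\Phi\ra\lesssim N^{-1/2}\|x\Phi\|_2.
$$
Since $(x\Phi)_j=(x-t_jD)\psi_j$, the Cauchy--Schwarz inequality gives
$$
\int\rho_j|r_j[x\Phi]-z|^2\le2\delta N\|\psi_j\|_2^2+2t_j^2\|D\psi_j\|_2^2\lesssim N.
$$
So \eqref{eq:stab} implies $M_j\lesssim N+\sqrt N\|x\Phi\|_2$. Using \eqref{eq:M}, we find
$$
\lambda\|x\Phi\|_2^2\le\la x\Phi,Hx\Phi\ra+\la x\Phi,Tx\Phi\ra\lesssim N+\sqrt N\|x\Phi\|_2,
$$
and therefore $\|x\Phi\|_2^2\lesssim N$.

The function $\|x\mathsf U_t\Phi\|_2^2=\|(x+tD)\Phi\|_2^2$ is quadratic in $t$. We can thus define $\mu,s>0$ and $t_0\in\R$ by
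\begin{equation}\label{eq:frame}
\|x\mathsf U_t\Phi\|_2^2=\mu Nv(t),\qquad v(t)=\tfrac12\bigl(s^{-1}+s(t-t_0)^2\bigr).
\end{equation}
Then $\la\Phi,P\Phi\ra=\mu s$, and $\mu\ge1$ by Heisenberg's inequality. The numbers $\mu,s,s^{-1},t_0$ are bounded. We write $v_j=v(t_j)$. Our goal is to show that $\mu$ is close to $1$.

\emph{Step 4: Removing the weights.} Let $K=\alpha_1|D|^2+\frac{\alpha_2}2(x\cdot D+D\cdot x)+\alpha_3|x|^2$ with bounded real coefficients. This class of operators is stable under conjugation by $\mathsf U_{t_j}$ and under $i[\cdot,\cdot]$. Put $X=i[K,x]=2\alpha_1D+\alpha_2x$ and $X'=i[K,X]$. For a multiplication operator $W$ we have $i[K,W]=\frac12(X\cdot\nabla W+\nabla W\cdot X)$. Applying this twice gives
$$
-\la\psi,[K,[K,W]]\psi\ra=\re\la X'\psi,(\nabla W)\psi\ra+\re\bigl\la X\psi,(\nabla^2W)X\psi-i\alpha_1(\nabla\Delta W)\psi\bigr\ra.
$$
For $W=W_j$ and $\psi=\psi_j$ this is $O(\sqrt N)$, by \eqref{eq:W} and Step 3. The double commutator with $\sB P+\sigma|x|^2$ has expectation $O(1)$. Hence
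$$
\la K\Phi,HK\Phi\ra=-\tfrac12\la\Phi,[K,[K,H]]\Phi\ra\lesssim\sqrt N.
$$
We apply \eqref{eq:stab} to $h=\mathsf U_{-t_j}K\mathsf U_{t_j}\Phi$ and use the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{eq:conc}
\la W_j\psi_j,K\psi_j\ra=J_j\,\la\mathsf U_{t_j}\Phi,K\mathsf U_{t_j}\Phi\ra+O(N^{3/4}).
\end{equation}

For $\beta\in\R$ we have $|\nabla\rho_j|^2\le4\rho_j\,\GG_\delta*|(D-\beta x)\psi_j|^2$. Thus
$$
I_j\le4\re\la W_j\psi_j,|D-\beta x|^2\psi_j\ra+2\int(\Delta W_j)|\psi_j|^2.
$$
By \eqref{eq:frame}, $\min_\beta\|(D-\beta x)\mathsf U_{t_j}\Phi\|_2^2=\mu N/(4v_j)$, and the minimizing $\beta$ is bounded. So \eqref{eq:conc} and \eqref{eq:M} give
\begin{equation}\label{eq:IM}
I_j\le\frac{\mu N}{v_j}J_j+o(N),\qquad M_j\ge\mu Nv_jJ_j-o(N).
\end{equation}

\emph{Step 5: Variation along the annihilation operator.} Let
$$
\fa=\sqrt{s/2}\,(x+t_0D)+iD/\sqrt{2s}.
$$
Then $\la\Phi,\fa\Phi\ra=0$, and there are real numbers $\varphi_j,\beta_j$ with
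$$
(\fa\Phi)_j=e^{i\varphi_j}\Bigl(\sqrt{v_j}\,\nabla+\frac x{2\sqrt{v_j}}+i\beta_jx\Bigr)\psi_j.
$$
Put $\tilde v_j=v_j+\delta$ and $Y_j=\tilde v_j\nabla\log\rho_j+z$. By \eqref{eq:conv}, $\re(e^{-i\varphi_j}r_j[\fa\Phi])=Y_j/(2\sqrt{v_j})$. Hence $|r_j[\fa\Phi]|^2\ge|Y_j|^2/(4\tilde v_j)$.

We compute $\la\fa\Phi,H\fa\Phi\ra=\re\la\fa\Phi,[H,\fa]\Phi\ra$ term by term. The term $\sigma|x|^2$ contributes $O(\sigma N)=o(1)$. Since $[P,\fa]=-\frac{4i}N\sqrt{s/2}\,D$, the term $\sB P$ contributes $-\sB s(\mu-1)$. By \eqref{eq:conv}, the term $-T$ contributes
$$
\frac12\sum_j\int\nabla W_j\cdot\bigl(v_j\nabla|\psi_j|^2+x|\psi_j|^2\bigr)=\frac\kappa2\sum_j\int\rho_j^{1+\kappa}\,\nabla\log\rho_j\cdot Y_j.
$$
Now $Y_j\cdot(2\tilde v_j\nabla\log\rho_j-Y_j)=\tilde v_j^2|\nabla\log\rho_j|^2-|z|^2$. Therefore \eqref{eq:stab} and \eqref{eq:IM} yield
$$
\sB s(\mu-1)\le\frac\kappa4\sum_j\Bigl(\tilde v_jI_j-\frac{M_j}{\tilde v_j}\Bigr)+o(1)
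\le\frac{\kappa N\mu}4\sum_j\Bigl(\frac{\tilde v_j}{v_j}-\frac{v_j}{\tilde v_j}\Bigr)J_j+o(1).
$$
The last bracket is at most $2\delta/v_j\le4\delta s$. With \eqref{eq:Jbound} and $C_0=2C_1/\sB$, we conclude that
$$
\mu\le(1-C_0\delta^{1-\gamma})^{-1}+o(1).
$$

\emph{Step 6: Conclusion.} Let $\varrho_j=\rho_j^{1+\kappa}/J_j$. Jensen's inequality, applied to $\|\psi_j\|_2^2=J_j\int\varrho_j\rho_j^{-\kappa}$, gives $J_j\le\|\psi_j\|_2^pe^{-\kappa S(\varrho_j)}$. By Stam's inequality \eqref{eq:entropy},
$$
J_j\le\|\psi_j\|_2^p\Bigl(\frac{(1+\kappa)^2I_j}{2\pi eNJ_j}\Bigr)^{\kappa N/2}.
$$
Together with \eqref{eq:IM} this shows $J_j\le\|\psi_j\|_2^2\,(\mu/2\pi ev_j)^\gamma+o(1)$. We sum over $j$ and use \eqref{eq:hyp} with $\zeta=\Phi(x)$. This gives $\cJ(\Phi)\le\mu(\sA+\sB s)+o(1)$. Hence $\cJ(\Phi)-\sB\la\Phi,P\Phi\ra\le\mu\sA+o(1)$, as required.
\end{proof}

\begin{proof}[Proof of the lower bound for $R_\eps(p)$ in \eqref{eq:limits}]
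Let $L=\frac N4(P-1)=-\frac12\Delta-\frac N4$. After the substitution $f(x)=(N/2)^{N/4}u(\sqrt{N/2}\,x)$, we must show that
\begin{equation}\label{eq:goal}
\|Lf\|_2^2+\eta\|f\|_2^2\le1\qquad\Longrightarrow\qquad\|f\|_p^p\le\frac{(\pi e)^{-\gamma}}{\Lambda_*(\eta)}+o(1).
\end{equation}
For any $f$ with $\|f\|_2\lesssim1$, the densities $\rho_t=\GG_t*|f|^2$ satisfy
$$
-\frac{d}{dt}\int\rho_t^{1+\kappa}=\frac{\kappa(1+\kappa)}2\int\rho_t^{\kappa-1}|\nabla\rho_t|^2\lesssim\kappa\|\rho_t\|_\infty^\kappa\|\nabla f\|_2^2\lesssim t^{-\kappa N/2}\la f,Pf\ra.
$$
Since $\kappa N/2\to\gamma<1$, we can integrate and obtain
\begin{equation}\label{eq:smooth}
\|f\|_p^p\le\int\rho_\delta^{1+\kappa}+C\delta^{1-\kappa N/2}\la f,Pf\ra.
\end{equation}
For $\delta=1$ this gives $\|f\|_p^p\lesssim\la f,(1+P)f\ra$. In \eqref{eq:goal}, the part of $f$ in the spectral subspace $\{P>1+N^{-1/2}\}$ has $\la f,(1+P)f\ra\lesssim1/N$, so it tends to zero in $L^p$. We may assume that it vanishes.

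Equip $H^1(\R)$ with the norm $\|A\|_\eta^2=\|A'\|_2^2+\eta\|A\|_2^2$, and let $F(t)=(s^{-1}+s(t-t_0)^2)^{-\gamma}|A(t)|^2$. By scaling and Lemma \ref{lem:app}(ii),
$$
\int_\R F\le\frac{\|A\|_\eta^2}{s^{2-\gamma}\Lambda(\eta/s^2)}\le(\alpha+\beta s)\|A\|_\eta^2,\qquad \alpha+\beta=\frac1{\Lambda_*(\eta)}.
$$
The weight in $F$ is unimodal with maximum $s^\gamma$, so $\int|F'|\le C(1+s)\|A\|_\eta^2$. For $\tau>0$ we have $\tau\sum_{k\in\mathbb Z}F(k\tau)\le\int F+\tau\int|F'|$.

Fix a real $\chi\in C_c^\infty(\R)$, and let $t_1,\dots,t_n$ be the points of $\tau\mathbb Z$ in its support. Define $e_j\in H^1(\R)$ by $\la e_j,A\ra_\eta=\sqrt\tau A(t_j)$, and let $\mathcal H$ be their span. Then \eqref{eq:hyp} holds with
$$
\sA=(\pi e)^{-\gamma}(\alpha+C\tau),\qquad \sB=(\pi e)^{-\gamma}(\beta+C\tau).
$$
Let $\Phi(x)$ be the orthogonal projection onto $\mathcal H$ of the function $t\mapsto\chi(t)(e^{itL}f)(x)$. Then
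$$
|\psi_j|=\sqrt\tau\,|\chi(t_j)|\,|f|,\qquad \|\Phi\|_2^2\le\|\chi\|_2^2+\eta^{-1}\|\chi'\|_2^2,\qquad \la\Phi,P\Phi\ra\le(1+N^{-1/2})\|\Phi\|_2^2.
$$
Proposition \ref{prop:gauss} and the homogeneity of $\cJ$ give
$$
\Bigl(\tau\sum_j\chi(t_j)^2\Bigr)\limsup_{N\to\infty}\int\rho_\delta^{1+\kappa}\le\bigl(\|\chi\|_2^2+\eta^{-1}\|\chi'\|_2^2\bigr)\Bigl(\frac{\sA}{1-C_0\delta^{1-\gamma}}+\sB\Bigr).
$$
We insert this in \eqref{eq:smooth}. Letting first $\delta\to0$, then $\tau\to0$, and finally $\|\chi'\|_2/\|\chi\|_2\to0$, we arrive at \eqref{eq:goal}.
\end{proof}

\section{Radial Symmetry: Proof of Theorem \ref{thm:rad}}\label{sec:rad}

In this section $N\ge7$, and all norms and integrals, including $\qq=\qq_\eps$, refer to the measure $(\pi eN/2)^{-N/2}dx$. This does not change the minimizers. The best constant becomes
$$
R=(\pi eN/2)^{-\theta}R_\eps(p),\qquad \theta:=N\Bigl(\frac12-\frac1p\Bigr)\in\Bigl[\frac{3\gamma}4,1\Bigr).
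$$
For Lebesgue measure, the sharp Sobolev constants for $\|\nabla f\|_2^2$ and $\|\Delta f\|_2^2$ are \cite{Li}
$$
\pi N(N-2)\Bigl(\frac{\Gamma(N/2)}{\Gamma(N)}\Bigr)^{2/N}\quad\text{and}\quad\pi^2(N+2)N(N-2)(N-4)\Bigl(\frac{\Gamma(N/2)}{\Gamma(N)}\Bigr)^{4/N}.
$$
They equal $\pi eN/2$ and $(\pi eN/2)^2$ up to factors $e^{O(1/N)}$. Put $\theta'=N(\frac12-\frac1{2p-2})<2$. H\"older's inequality now gives
\begin{equation}\label{eq:sob}
\|F\|_p^2\le\bigl(e^{C/N}\|\nabla|F|\|_2^2\bigr)^\theta\|F\|_2^{2-2\theta},\qquad
\|F\|_{2p-2}^2\le e^{C/N}\|\Delta F\|_2^{\theta'}\|F\|_2^{2-\theta'}.
\end{equation}
By Minkowski's inequality, \eqref{eq:sob} and $R\|F\|_p^2\le\qq(F)$ hold for vector-valued $F$ as well.

Let $u$ be a real minimizer with $\|u\|_p=1$, and suppose that it is not radial about any point. Put $w=|u|^{p-2}$ and
$$
\mathcal L=(\Delta+1)^2+\eps-(p-1)Rw.
$$
Minimality gives $\la h,\mathcal Lh\ra\ge0$ for real $h$ with $\int wuh=0$. The nonlinearity is $C^1$ and subcritical, and the Green function of $(\Delta+1)^2+\eps$ decays exponentially. By the usual bootstrap, $u$ and its derivatives up to order five therefore lie in an exponentially weighted $L^2$ space. This justifies the integrations by parts below.

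For any choice of origin, the $2$-form
$$
\omega_{jk}=x_j\partial_ku-x_k\partial_ju,\qquad |\omega|^2=\sum_{j<k}\omega_{jk}^2,
$$
is nonzero. Rotation invariance gives $\mathcal L\omega=0$, and so
\begin{equation}\label{eq:omega}
\qq(\omega)=(p-1)R\int w|\omega|^2\le(p-1)R\|\omega\|_p^2.
\end{equation}
On the Fourier side $\hat\omega=\xi\wedge\nabla\hat u$. Hence the vector field $\Xi_k=\sum_j\xi_j\hat\omega_{jk}$ satisfies
\begin{equation}\label{eq:Xi}
\xi\cdot\Xi=0,\qquad |\xi|^2\hat\omega=\xi\wedge\Xi,\qquad |\Xi|=|\xi||\hat\omega|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rad}(i)]
Choose the origin so that $\int x|u|^p=0$, and let $Y_k=\sum_jx_j\omega_{jk}$. Then $\int wuY_k=\frac{N-1}p\int x_k|u|^p=0$, and $\mathcal LY_k=4(\Delta+1)\sum_j\partial_j\omega_{jk}$. By \eqref{eq:Xi}, $\sum_j\partial_j\hat\omega_{jk}$ equals $|\xi|^{-2}(N-3+\xi\cdot\nabla)\Xi_k$ plus the $k$-th component of a vector parallel to $\xi$. Therefore
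$$
\re\sum_{j,k}\overline{\partial_j\hat\omega_{jk}}\;\Xi_k=\bigl(N-2+\tfrac12\xi\cdot\nabla\bigr)|\hat\omega|^2.
$$
Plancherel's theorem and an integration by parts give
$$
0\le\sum_k\la Y_k,\mathcal LY_k\ra=4\int(1-|\xi|^2)\bigl(N-2+\tfrac12\xi\cdot\nabla\bigr)|\hat\omega|^2
=2(N-4)\|\omega\|_2^2-2(N-6)\|\nabla\omega\|_2^2.
$$
We normalize $\|\omega\|_2=1$ and put $E=\|(\Delta+1)\omega\|_2^2$. Since $N\ge7$, we have shown that
\begin{equation}\label{eq:freq}
\|\nabla\omega\|_2^2\le1+14/N.
\end{equation}

A Gaussian $G$ with $\|G\|_2=1$ and $\|\nabla G\|_2^2=t$ has $\|G\|_p^2\ge t^\theta$, by \eqref{eq:entropy}. Its energy is $\qq(G)=(t-1)^2+2t^2/N+\eps$. Also $p-1\le e^{6\theta/N}$. So \eqref{eq:omega}, \eqref{eq:sob} and \eqref{eq:freq} give, with an absolute constant $C_2$,
$$
E+\eps\le e^{C_2\theta/N}t^{-\theta}\bigl((t-1)^2+2t^2/N+\eps\bigr).
$$
The choice $t=e^{C_2/N}$ shows that $E\le C/N$.

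Finally, let $\omega_\lambda(x)=\lambda^{N/4}\omega(\sqrt\lambda x)$ with $\lambda=e^{7/N}$. By \eqref{eq:omega},
$$
\lambda^\theta\qq(\omega)\le(p-1)R\|\omega_\lambda\|_p^2\le e^{6\theta/N}\qq(\omega_\lambda).
$$
Since $\qq(\omega)\ge\eps$, it follows that
$$
\frac{\theta\eps}N\le\qq(\omega_\lambda)-\qq(\omega)=(\lambda^2-1)E+2\lambda(\lambda-1)\bigl(\|\nabla\omega\|_2^2-1\bigr)+(\lambda-1)^2\le\frac C{N^2}.
$$
Thus a nonradial ground state can exist only if $(p-2)N^2\eps$ is below an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rad}(ii)]
If the claim fails, there is a sequence of nonradial minimizers with $\gamma\ge\gamma_0$ and $\eta\to\infty$. By part (i), $\eps\lesssim1/N\lesssim\kappa$, and in particular $N\to\infty$. All limits below are taken along this sequence.

\emph{Step 1: Near-minimizers.} For fixed $s$ and $A$, Lemma \ref{lem:beam} gives $R\le(1+o(1))\,\eps s^{-\gamma}\|A\|_2^2/\int VA^2$. Taking $s$ close to $1$ and $A$ concentrated near $0$, we get $R\le(1+o(1))\eps$.

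Suppose that $\|F\|_p=1$ and $\qq(F)\le(1+o(1))R$. Then $\|F\|_2\le1+o(1)$. Since $\eps\to0$, both $\|\nabla F\|_2$ and $\|\Delta F\|_2$ equal $\|F\|_2+o(1)$. As $|\nabla|F||\le|\nabla F|$ and $\theta\ge3\gamma_0/4$, the inequalities \eqref{eq:sob} force
\begin{equation}\label{eq:near}
\|F\|_2,\ \|\nabla F\|_2,\ \|\nabla|F|\|_2\to1,\qquad \|(\Delta+1)F\|_2^2=o(\eps),\qquad \|F\|_{2p-2}\le1+o(1).
\end{equation}
The case $F=u$ shows that $R/\eps\to1$.

\emph{Step 2: The test field.} Let $h_k=-\sum_j\partial_j\omega_{jk}$. Moving the origin to $y$ changes the vector $\qq(u,h)$ by
$$
\Bigl(\int g_\eps|\hat u|^2\bigl(|\xi|^2\,\mathrm{Id}-\xi\otimes\xi\bigr)\Bigr)y.
$$
This matrix is positive definite, so we may choose the origin such that $\qq(u,h_k)=0$ for all $k$. We multiply $\omega$ and $h$ by a common constant to achieve $\|\omega\|_p=1$. By \eqref{eq:omega}, the relations \eqref{eq:near} hold for $\omega$. Put $\phi=-(\Delta+1)\omega$. From \eqref{eq:Xi} we get
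\begin{equation}\label{eq:dh}
\nabla\wedge h=-\Delta\omega=\omega+\phi,\qquad \qq(h)=\qq(\omega)+\qq(\omega,\phi).
\end{equation}

With $W=(p-1)Rw/\eps$, the equation $\mathcal L\omega=0$ reads $(\Delta+1)^2\omega=\eps(W-1)\omega$. We have $\int|\omega|^2\to1$ and $\int W|\omega|^2=\qq(\omega)/\eps\to1$. Moreover,
$$
\int W^2|\omega|^2\le(1+o(1))\|u\|_{2p-2}^{2p-4}\|\omega\|_{2p-2}^2\le1+o(1).
$$
Hence $\|(W-1)\omega\|_2\to0$, and therefore $\qq(\phi)/R=o(\eps)=o(\kappa)$.

Now let $v=|\omega|^{p-2}$. By H\"older's inequality, the quadratic form
$$
\cD(F)=\qq(F)/R-\int v|F|^2
$$
is nonnegative. By \eqref{eq:omega},
\begin{equation}\label{eq:Domega}
\cD(\omega)=2\kappa-(p-1)\alpha,\qquad \alpha:=1-\int w|\omega|^2\ge0.
\end{equation}
The Cauchy--Schwarz inequality for $\cD$ gives $\cD(\omega,\phi)=o(\kappa)$. An integration by parts shows that $\int v\,\omega\cdot(\nabla\wedge h)=\int v|h|^2-\int\omega\cdot(\nabla v\wedge h)$. With \eqref{eq:dh}, this yields
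\begin{equation}\label{eq:Dh}
\cD(h)=\cD(\omega)-2\kappa\,\mathcal I+o(\kappa),\qquad \mathcal I=\int v\,\frac{\omega}{|\omega|}\cdot\bigl(\nabla|\omega|\wedge h\bigr).
\end{equation}

\emph{Step 3: Proof that $\mathcal I\to1$.} By \eqref{eq:dh}, $\qq(h)/R\to1$. So \eqref{eq:sob} gives $\|h\|_{2p-2}\lesssim1$, and $|\mathcal I|\le\|\nabla\omega\|_2\|vh\|_2\lesssim1$. Then \eqref{eq:Dh} shows that $\int v|h|^2\to1$.

The pair $F=(\omega,h)$ therefore satisfies $\qq(F)/R\to2$ and $\|F\|_p^2\ge\int v|F|^2\to2$. Thus \eqref{eq:near} applies to $F/\|F\|_p$. Write $\nabla F=B\otimes F+\mathcal R$ with $B=\nabla|F|/|F|$, where $B=0$ on $\{F=0\}$. Then
$$
\|\mathcal R\|_2^2=\|\nabla F\|_2^2-\|\nabla|F|\|_2^2\to0.
$$
With absolute constants, $\nabla|\omega|=|\omega|B+O(|\mathcal R|)$ and $\nabla\wedge h=B\wedge h+O(|\mathcal R|)$. Consequently,
$$
\mathcal I=\int v\,\omega\cdot(\nabla\wedge h)+O\bigl(\|vF\|_2\|\mathcal R\|_2\bigr)=1+\int v\,\omega\cdot\phi+o(1)=1+o(1).
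$$

\emph{Step 4: The moduli of $h$ and $u$ agree asymptotically.} Since $\cD(h)\ge0$, the relations \eqref{eq:Domega} and \eqref{eq:Dh} now imply $\alpha=o(\kappa)$ and $\cD(h)=o(\kappa)$. We renormalize $h$ so that $\|h\|_p=1$. Then
$$
\int|u|^{p-2}|\omega|^2,\qquad\int|\omega|^{p-2}|h|^2,\qquad \qq(h)/R
$$
all equal $1+o(\kappa)$. Let $\vartheta=1-\frac2p$, so that $\vartheta\asymp\kappa$ and $\vartheta\le\frac12$. The weighted AM--GM inequality gives
$$
\vartheta a^p+(1-\vartheta)b^p-a^{p-2}b^2\ge\vartheta\,(a^{p/2}-b^{p/2})^2\qquad\text{for $a,b\ge0$}.
$$
We apply this to $(|u|,|\omega|)$ and to $(|\omega|,|h|)$, and find that
\begin{equation}\label{eq:close}
\bigl\||u|^{p/2}-|h|^{p/2}\bigr\|_2\to0.
\end{equation}

\emph{Step 5: A random competitor.} Let $\mathbf Z$ be a standard Gaussian vector in $\R^N$ and $Z$ a standard Gaussian variable. The quadratic form $\mathbf Z\mapsto\qq(\mathbf Z\cdot h)$ is nonnegative with trace $\qq(h)$. We diagonalize it, and use convexity and $\qq(u,h)=0$. This gives
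\begin{align*}
\mathbb E\|u+\mathbf Z\cdot h\|_p^p&\le\mathbb E\Bigl(1+\frac{\qq(\mathbf Z\cdot h)}R\Bigr)^{1+\kappa}\le\mathbb E\Bigl(1+\frac{\qq(h)}RZ^2\Bigr)^{1+\kappa}\\
&=2+\kappa\,\mathbb E\,\ell(1+Z^2)+o(\kappa),\qquad\text{where $\ell(t)=t\log t$.}
\end{align*}
On the other hand, the left side equals $\int\mathbb E\bigl||u|+|h|Z\bigr|^p=2+\kappa\int\Theta_p(|u|^{p/2},|h|^{p/2})$, where
$$
\Theta_p(a,b)=\kappa^{-1}\bigl(\mathbb E|a^{2/p}+b^{2/p}Z|^p-a^2-b^2\bigr).
$$
These functions are homogeneous of degree two. As $p\to2$, they converge uniformly on $\{a,b\ge0,\ a^2+b^2=1\}$ to the continuous function $\mathbb E\,\ell((a+bZ)^2)-\ell(a^2)-\ell(b^2)$. By \eqref{eq:close}, the left side is thus $2+\kappa\,\mathbb E\,\ell((1+Z)^2)+o(\kappa)$. We conclude that
$$
\mathbb E\,\ell\bigl((1+Z)^2\bigr)\le\mathbb E\,\ell(1+Z^2).
$$
This is false, because $Z$ is symmetric, $\ell$ is strictly convex, and $1+Z^2$ is the mean of $(1+Z)^2$ and $(1-Z)^2$.
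\end{proof}

\appendix
\section{The One-Dimensional Problem}

\begin{lemma}\label{lem:app}
Let $0<\gamma<1$.
\begin{enumerate}
\item[(i)] The function $\eta^{\gamma/2-1}\Lambda(\eta)$ decreases strictly up to a point $\eta_*\in(0,\infty)$ and increases strictly afterwards. Consequently $\inf_{0<s<1}s^{2-\gamma}\Lambda(\eta/s^2)=\Lambda_*(\eta)$, and $\Lambda_*<\Lambda$ on $(0,\eta_*)$.
\item[(ii)] For each $\eta>0$ there are $\alpha,\beta\ge0$ with $\alpha+\beta=1/\Lambda_*(\eta)$ and
$$
\bigl(s^{2-\gamma}\Lambda(\eta/s^2)\bigr)^{-1}\le\alpha+\beta s\qquad\text{for all $s>0$}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V$ vanishes at infinity, $\Lambda(\eta)$ is a simple eigenvalue with a positive even eigenfunction $A$, which solves $A''=(\eta-\Lambda V)A$. In particular $\Lambda$ is smooth and strictly increasing. Differentiation in $\eta$ and stationarity under dilations of $A$ give
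\begin{equation}\label{eq:slope}
1-\frac{\eta\Lambda'(\eta)}{\Lambda(\eta)}=\frac{\|A'\|_2^2}{\|A'\|_2^2+\eta\|A\|_2^2}=\gamma\,\frac{\int\frac{t^2}{1+t^2}VA^2}{\int VA^2}.
\end{equation}
For $\eta_1<\eta_2$, the Wronskian $A_2'A_1-A_1'A_2$ vanishes at $0$ and at $\infty$. Its derivative is
$$
\bigl[\eta_2-\eta_1-(\Lambda(\eta_2)-\Lambda(\eta_1))V\bigr]A_1A_2,
$$
and the bracket increases strictly on $(0,\infty)$. So the Wronskian is negative there, and $A_2/A_1$ decreases. Hence the right side of \eqref{eq:slope} decreases strictly in $\eta$. In other words, $\log\Lambda$ is a strictly convex function of $\log\eta$.

We have $\Lambda(\eta)\ge\eta$. Choose $r$ with $\gamma<1/r<\min\{1,2\gamma\}$. Then $V\in L^r$, and the bound $\int VA^2\le\|V\|_r\|A\|_2^{2-2/r}\|A\|_\infty^{2/r}$ gives $\Lambda(\eta)\ge c\,\eta^{1-1/(2r)}$. Thus $\eta^{\gamma/2-1}\Lambda(\eta)$ tends to infinity at both ends of $(0,\infty)$. This proves (i), since
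$$
s^{2-\gamma}\Lambda(\eta/s^2)=\eta^{1-\gamma/2}\,y^{\gamma/2-1}\Lambda(y)\qquad\text{with $y=\eta/s^2$}.
$$

If $\eta\le\eta_*$, the same identity gives (ii) with $\beta=0$. If $\eta>\eta_*$, let $m=2\eta\Lambda'/\Lambda-2+\gamma$. Then $0<m<\gamma$, by (i) and \eqref{eq:slope}. Convexity in $\log s$ gives $s^{2-\gamma}\Lambda(\eta/s^2)\ge s^{-m}\Lambda(\eta)$, and (ii) follows from $s^m\le1-m+ms$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} G. Adesso, \emph{Optimality of Gaussian entanglement of formation}, arXiv:2608.01909.
\bibitem{BCDN} D. Bonheure, J.-B. Casteras, E. Moreira dos Santos and R. Nascimento, \emph{Orbitally stable standing waves of a mixed dispersion nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 50 (2018).
\bibitem{Ca} E. Carlen, \emph{Superadditivity of Fisher's information and logarithmic Sobolev inequalities}, J. Funct. Anal. 101 (1991).
\bibitem{Ha} R. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. 1 (1993).
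\bibitem{KR} C. Klein and S. Roudenko, \emph{Ground states to bi-harmonic nonlinear Schr\"odinger equations with competing dispersion}, arXiv:2609.13783.
\bibitem{LaSi} H. B. Lawson and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973).
\bibitem{LS} E. Lenzmann and J. Sok, \emph{A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, Int. Math. Res. Not. (2021).
\bibitem{LW} E. Lenzmann and T. Weth, \emph{Symmetry breaking for ground states of biharmonic NLS via Fourier extension estimates}, arXiv:2110.10782.
\bibitem{Li} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983).
\bibitem{MO} R. Mandel and D. Oliveira e Silva, \emph{Block-radial symmetry breaking for ground states of biharmonic NLS}, arXiv:2306.03720.
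\bibitem{St} A. J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control 2 (1959).
\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{Xin} Y. L. Xin, \emph{Some results on stable harmonic maps}, Duke Math. J. 47 (1980).
\bibitem{Ya} D. Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. 168 (1999).
\end{thebibliography}

\end{document}
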